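\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\st}{\mathsf t}
\newcommand{\sr}{\mathsf r}
\newcommand{\ps}{[\![s^{-1}]\!]}
\newcommand{\ls}{(\!(s^{-1})\!)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\T}{T}
\allowdisplaybreaks

\title{Which Yangian $R$--matrices factorize?}
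\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simple Lie algebra of rank at least two, we prove that the lower triangular part of the universal $R$--matrix of the Yangian is not a product over the positive roots in any order. We then show that it is a product of exponentials along a locally finite convex order on affine roots exactly in types $\mathsf A$, $\mathsf C$ and $\mathsf D$, which answers a question of Appel, Gautam and Wendlandt. Without local finiteness, such a product exists in every type.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=Y_\hbar(\g)$ be the Yangian of a complex semisimple Lie algebra $\g$. By the work of Gautam, Toledano Laredo and Wendlandt \cite{GTLW}, Drinfeld's universal $R$--matrix \cite{Dr} has a Gaussian decomposition
\[
\RR(s)=\RR^+(s)\RR^0(s)\RR^-(s).
\]
A conjecture of Khoroshkin and Tolstoy \cite{KT} predicts that $\RR^-(s)$ is a product of exponentials of simple tensors, indexed by affine roots and taken in an arbitrary normal order. Appel, Gautam and Wendlandt \cite[\S3.4]{AGW} disproved it. They showed that $\RR^-(s)$ is not a product over the positive roots for orders in which $\alpha_i\prec\alpha_i+\alpha_j\prec\alpha_j$ for some simple roots with $\alpha_i+2\alpha_j$ not a root. Their theorem does not apply to convex orders with finite intervals, which are the ones used by Beck \cite{B} and Damiani \cite{Da} for quantum affine algebras. The existence of a factorization of that kind is posed as an open problem in \cite[\S4.2]{AGW}.

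Our main result (Theorem~\ref{ssec:main}) extends this no-go theorem and shows where it stops. First, we remove every hypothesis on the order of the positive roots. Second, we prove that in types $\mathsf B_n$ ($n\geq3$), $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, $\mathsf F_4$ and $\mathsf G_2$ there is no factorization of Beck--Damiani type, for any choice of order and root vectors. Third, we construct such a factorization in all remaining types. The same construction gives, for every $\g$, a factorization along a normal order whose intervals may be infinite.

The construction builds on the Theta series of Zhang \cite{Z1}, who expected them to be ordered products of exponentials. Milot \cite{M} computed them for $Y_\hbar(\mathfrak{sl}_n)$. Zhang \cite{Z2} used them to express $\RR^-(s)$ when one tensor factor acts on a finite--dimensional representation, and observed that no product formula for the universal $R$--matrix was known. The elements $K_i$ of Section~\ref{sec:exist} are a form of the inverse Theta series, and our formula for them in type $\mathsf A$ is the counterpart of Milot's. The idea of comparing $\RR^-(s)$ with its translates is that of \cite{Z1,Z2}, although no result of \cite{M,Z1,Z2} is needed in the proofs.

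\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:back} lists the known results we use, and Section~\ref{sec:main} states the theorem. Its negative parts are proved in Sections~\ref{sec:finite} and~\ref{sec:affine}, and its positive parts in Section~\ref{sec:exist}. Section~\ref{sec:concl} returns to the Khoroshkin--Tolstoy conjecture.

\section{Background on the Yangian and its $R$--matrix}\label{sec:back}

\subsection{Notation}
Fix a Cartan subalgebra $\h\subset\g$, simple roots $\{\alpha_i\}_{i\in\mathbf I}$ with Cartan matrix $(a_{ij})$, and a non--degenerate invariant form. Put $d_i=(\alpha_i,\alpha_i)/2$. The normalization of the form is immaterial, since rescaling it on a simple factor amounts to rescaling $\hbar$ there. Let $\Phi_+$ be the set of positive roots and $\mathsf Q_+=\Z_{\geq0}\Phi_+$. Choose $e_\alpha\in\g_\alpha$ and $f_\alpha\in\g_{-\alpha}$ with $(e_\alpha,f_\alpha)=1$, and abbreviate $e_{\alpha_i},f_{\alpha_i}$ to $e_i,f_i$. The fundamental coweights are denoted by $\lambda_i$. We write $\square y=y\otimes1+1\otimes y$, and $A_+$ for the kernel of the counit $\varepsilon$ on a subalgebra $A$.

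\subsection{The Yangian}\label{ssec:Y}
Fix $\hbar\in\C^\times$. The algebra $Y$ has generators $x^\pm_{i,r},\xi_{i,r}$ ($i\in\mathbf I$, $r\geq0$) and relations
\begin{gather}
[\xi_{i,r},\xi_{j,m}]=0,\quad [\xi_{i,0},x^\pm_{j,m}]=\pm d_ia_{ij}x^\pm_{j,m},\quad [x^+_{i,r},x^-_{j,m}]=\delta_{ij}\xi_{i,r+m},\label{eq:Y1}\\
[y_{r+1},x^\pm_{j,m}]-[y_r,x^\pm_{j,m+1}]=\pm\tfrac{\hbar d_ia_{ij}}2(y_rx^\pm_{j,m}+x^\pm_{j,m}y_r),\label{eq:Y2}
\end{gather}
where $y_r$ stands for $\xi_{i,r}$ or $x^\pm_{i,r}$, together with the Serre relations: for $i\neq j$ and $n=1-a_{ij}$, the symmetrization of $\ad x^\pm_{i,r_1}\cdots\ad x^\pm_{i,r_n}(x^\pm_{j,m})$ in $r_1,\dots,r_n$ is zero.

The three families of generators span subalgebras $Y^\pm$ and $Y^0$. We put $Y^\geq=Y^+Y^0$ and $Y^\leq=Y^-Y^0$, and denote weight spaces by $Y_\gamma$. We embed $U(\g)$ in $Y$ by $e_i=x^+_{i,0}$, $f_i=x^-_{i,0}$. The linear map $\T:\h\to Y^0$ with $\T(\xi_{i,0})=\xi_{i,1}-\frac\hbar2\xi_{i,0}^2$ satisfies $[\T(h),x^\pm_{i,r}]=\pm\alpha_i(h)x^\pm_{i,r+1}$. Elements of $\g$ are primitive, and
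\[
\Delta\T(h)=\square\T(h)+\sr(h),\qquad \sr(h)=-\hbar\sum_{\alpha\in\Phi_+}\alpha(h)f_\alpha\otimes e_\alpha .
\]

\subsection{Degrees and symbols}
Filter $Y$ by $\deg x^\pm_{i,r}=\deg\xi_{i,r}=r$. The PBW theorem \cite{L} gives $\gr Y=U(\g[t])$ as Hopf algebras, compatibly with the triangular decompositions. In particular $\ad\g$ is locally finite on $Y$. Following \cite[\S2]{GTLW}, we say that $\sum_m y_ms^{-m}\in Y^{\otimes n}\ps$ has degree $\leq k$ if $\deg y_m\leq k+m$ for all $m$. Its \emph{symbol} in degree $k$ is $\sum_m\bar y_ms^{-m}$, where $\bar y_m$ is the class of $y_m$ in degree $k+m$.

\subsection{The universal $R$--matrix}
We use the following facts from \cite[\S3, Thm.~4.1, Thm.~7.4]{GTLW}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $(\Delta\otimes1)\RR=\RR_{13}\RR_{23}$ and $(1\otimes\Delta^{\mathrm{op}})\RR=\RR_{12}\RR_{13}$.
\item\label{R2} $\RR=\RR^+\RR^0\RR^-$, where $\RR^\pm-1\in(Y^\pm_+\otimes Y^\mp_+)\ps$ and $\RR^0-1\in(Y^0_+\otimes Y^0_+)\ps$.
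\item\label{R3} $\RR^-=\sum_{\gamma\in\mathsf Q_+}\RR^-_\gamma$, where $\RR^-_\gamma\in(Y^-_{-\gamma}\otimes Y^+_\gamma)\ps$ is determined recursively by $\RR^-_0=1$ and
\[
\DD_h\RR^-=\RR^-\sr(h),\qquad \DD_h=\ad\bigl(\square\T(h)+sh\otimes1\bigr),\quad h\in\h .
\]
\item\label{R4} $\RR^-(\square f_j)(\RR^-)^{-1}$ is the deformed Drinfeld coproduct of $f_j$. It has the form $1\otimes f_j+\sum_{n\geq0}x^-_{j,n}\otimes\eta_{j,n}$ with $\eta_{j,n}\in Y^0\ps$.
\item\label{R5} $\RR-1$ has degree $\leq-1$ and symbol
\[
\frac{\hbar\,\Omega}{s+t_1-t_2}=-\hbar\sum_{k\geq0}\Omega\,t_1^k(t_2-s)^{-k-1},
\]
where $\Omega$ is the Casimir tensor. The same holds for $\RR^--1$, with $\sum_\alpha f_\alpha\otimes e_\alpha$ in place of $\Omega$.
\end{enumerate}

\section{Factorizations of $\RR^-(s)$}\label{sec:main}

\subsection{Orders}
Let $\Sigma=\{\alpha+k\delta:\alpha\in\Phi_+,\ k\geq0\}$. We call $\alpha$ the \emph{finite part} and $k$ the \emph{mode} of $\alpha+k\delta$. Consider a total order on $\Sigma$ with $a<a+\delta$ for all $a$. It is
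\begin{itemize}
\item \emph{normal} if $a<a+b<b$ whenever $a<b$ and $a+b\in\Sigma$;
\item \emph{conormal} if $a<a+b+\delta<b$ whenever $a<b$ and $a+b\in\Sigma$;
\item \emph{locally finite} if all its intervals are finite.
\end{itemize}
Normal orders are those of \cite{KT} and \cite[\S4.1]{AGW}, after changing the sign of $\alpha$ and reversing the order. Conormality is convexity for the labels $-\alpha+(k+1)\delta$, which index the factors in the quantum affine case. The problem in \cite[\S4.2]{AGW} can be read with either labelling, so we treat both.

\subsection{Exponential factorizations}\label{ssec:exp}
An \emph{exponential factorization} along $<$ is an identity
\begin{equation}\label{eq:fact}
\RR^-(s)=\prod^{\longleftarrow}_{a\in\Sigma}\exp(F_a\otimes E_a),
\end{equation}
with larger indices on the left. Here, for $a=\alpha+k\delta$, the element $F_a\in Y^-_{-\alpha}$ has degree $\leq k$ and $E_a\in Y^+_\alpha\ps$ has degree $\leq-k-1$. The product converges because $E_a=O(s^{-k-1})$.

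By \ref{R5} we may rescale so that $F_a$ has symbol $f_\alpha t^k$, and we always do. Conversely, suppose \eqref{eq:fact} holds and the $F_a$ have these symbols. Then $E_a$ is the coefficient of $F_a$ in the PBW expansion of $\RR^-$, so its degree bound follows from \ref{R5}.

\subsection{Main theorem}\label{ssec:main}
\begin{thm}
Let $\g$ be a complex semisimple Lie algebra.
\begin{enumerate}[font=\upshape]
\item Suppose $\g$ has a simple factor of rank at least two. Then there is no total order $\prec$ on $\Phi_+$ for which
\[
\RR^-(s)=\prod_{\alpha\in\Phi_+}^{\prec}\Bigl(1+\sum_{n\geq1}\JJ^{(\alpha)}_n\Bigr),\qquad \JJ_n^{(\alpha)}\in(Y_{-n\alpha}\otimes Y_{n\alpha})\ps .
\]
\item The following are equivalent.
\begin{enumerate}[font=\upshape]
\item $\RR^-(s)$ has an exponential factorization along some locally finite normal order.
\item It has one along some locally finite conormal order.
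\item Every simple factor of $\g$ is of type $\mathsf A_n$, $\mathsf C_n$ or $\mathsf D_n$, where $\mathsf B_2=\mathsf C_2$.
\end{enumerate}
\item For every $\g$, $\RR^-(s)$ has an exponential factorization along some normal order.
\end{enumerate}
\end{thm}

Part (1) is proved in Section~\ref{sec:finite}. For the necessity of (c), we read \eqref{eq:fact} as a duality of PBW bases, as in \cite{KT,Da}, and expand the identities \ref{R1} to first order. This excludes certain patterns from the order, and these patterns cannot be avoided in $\mathsf B_3$, $\mathsf G_2$ or $\mathsf E_6$ (Section~\ref{sec:affine}). The sufficiency of (c) and part (3) follow by iterating a finite factorization attached to one node of the Dynkin diagram (Section~\ref{sec:exist}).

\section{Non-existence over the positive roots}\label{sec:finite}

As in \cite[\S3]{AGW}, we examine the weights $\alpha_i+m\alpha_j$. The difference is that the root string may now have any length and any position in the order.

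\subsection{Reduction to a root string}
Assume a factorization as in part (1), with smaller roots on the left. Choose adjacent nodes, named so that $\alpha_i\prec\alpha_j$. Put $p=-a_{ji}$ and $\beta_m=\alpha_i+m\alpha_j$, so that $\beta_m$ is a root exactly for $0\leq m\leq p$. Set
\begin{gather*}
S=\{m\leq p:\beta_m\prec\alpha_j\}\ni0,\qquad r_m=-\hbar f_{\beta_m}\otimes e_{\beta_m},\\
P_n=\RR^-_{n\alpha_j},\qquad P=\textstyle\sum_nP_n .
\end{gather*}
The factor indexed by $\alpha_j$ must be $P$. Hence $\sum_m\RR^-_{\beta_m}=XP+PX'$, where $X$ and $X'$ are the sums of $\JJ_1^{(\beta_m)}$ over $m\in S$ and $m\notin S$ respectively. Apply $\DD=\DD_{\lambda_i}$ and put $V=\DD X$. By \ref{R3} we have $\DD P=0$ and
\[
P^{-1}VP+\DD X'=r_0+\dots+r_p .
\]
Let a subscript $m$ denote the component of weight $(-\beta_m,\beta_m)$. Then
\begin{equation}\label{eq:V}
V_m=0\ \ (m\notin S),\qquad (P^{-1}VP)_m=r_m\ \ (m\in S),\qquad (P^{-1}VP)_{p+1}=0 .
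\end{equation}
Put $\rho=\hbar f_j\otimes e_j$ and $\rho'=\hbar(f_j\otimes x^+_{j,1}-x^-_{j,1}\otimes e_j)$. By \ref{R3}, $(ns-\ad\square\T(\lambda_j))P_n=P_{n-1}\rho$, so
\[
P_n=\frac{\rho^n}{n!\,s^n}+O(s^{-n-1}),\qquad P_1=\frac\rho s+\frac{\rho'}{s^2}+O(s^{-3}).
\]
Induction on $m$ in \eqref{eq:V} now gives $V_m=r_m+O(s^{-1})$ for $m\in S$. We will contradict the last equation of \eqref{eq:V} using
\begin{equation}\label{eq:ad}
\ad(f\otimes e)^n(x\otimes y)=\sum_{l=0}^n\binom nl(\ad f)^l(x)\,f^{n-l}\otimes e^l\,(\ad e)^{n-l}(y).
\end{equation}
This holds because $[f\otimes e,x\otimes y]=[f,x]\otimes ey+xf\otimes[e,y]$ is a sum of two commuting operators applied to $x\otimes y$.

\subsection{The case $p\notin S$}
Let $m=\max S$ and $n=p+1-m$. The coefficient of $s^{-n}$ in $(P^{-1}VP)_{p+1}$ is $(-\ad\rho)^n(r_m)/n!$. The non--zero terms of its expansion \eqref{eq:ad} are linearly independent by the PBW theorem. The term $l=1$ is non--zero, since $1\leq p-m=n-1$. This is a contradiction.

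\subsection{The case $p\in S$}
Let $\chi=1$ if $p-1\in S$, and $\chi=0$ otherwise. By \eqref{eq:V}, $V_p=r_p-\chi[r_{p-1},\rho]s^{-1}+O(s^{-2})$. The coefficient of $s^{-2}$ in $(P^{-1}VP)_{p+1}$ is therefore
\begin{equation}\label{eq:s2}
[r_p,\rho']-\tfrac\chi2[[r_{p-1},\rho],\rho].
\end{equation}
Put $c=pd_j$ and $\Pi=f_jf_{\beta_p}\otimes e_je_{\beta_p}$. By $\mathfrak{sl}_2$ theory, $[f_j,[e_j,e_{\beta_{p-1}}]]=c\,e_{\beta_{p-1}}$. Invariance of the form then gives $[f_j,f_{\beta_{p-1}}]\otimes[e_j,e_{\beta_{p-1}}]=-c\,f_{\beta_p}\otimes e_{\beta_p}$. So $[[r_{p-1},\rho],\rho]=2c\hbar^3\Pi$ by \eqref{eq:ad}.

Next write $x=x^\pm_{j,0}$, $y=x^\pm_{i,0}$ and $z=(\ad x)^py$. By \eqref{eq:Y2},
\[
[x,x^\pm_{j,1}]=\mp\hbar d_jx^2,\qquad [x^\pm_{j,1},y]=[x,x^\pm_{i,1}]\mp\tfrac{c\hbar}2(xy+yx).
\]
Apply $(\ad x)^p$ to the second identity. The first identity and the Serre relations give $[x^\pm_{j,1},z]\mp2c\hbar xz=\mp c\hbar xz$, that is, $[x^\pm_{j,1},z]=\pm c\hbar xz$. It follows that $[r_p,\rho']=2c\hbar^3\Pi$. (For $p=1$ this is the computation of \cite[\S3.7]{AGW}.) Thus \eqref{eq:s2} equals $(2-\chi)c\hbar^3\Pi\neq0$, and part (1) is proved. \qed

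\section{Non-existence along locally finite orders}\label{sec:affine}

Throughout this section we assume an exponential factorization \eqref{eq:fact}.

\subsection{A first order condition}\label{ssec:first}
We index a basis $\sx_\mu$ of $\g[t]$, and elements $\sy_\mu$, as follows, where $h$ runs through an orthonormal basis of $\h$ and $k\geq0$:
\[
\begin{array}{c|ccc}
\mu&\alpha+k\delta&k\delta\ \text{(one copy for each $h$)}&-\alpha+k\delta\\\hline
\sx_\mu&f_\alpha t^k&ht^k&e_\alpha t^k\\
\sy_\mu&e_\alpha(t-s)^{-k-1}&h(t-s)^{-k-1}&f_\alpha(t-s)^{-k-1}
\end{array}
\]
Extend $<$ to all indices so that the three columns come in increasing order. The $\sy_\mu$ span a Lie algebra $\mathfrak k$, and we expand elements of $U(\g[t])$ and $U(\mathfrak k)$ in decreasing monomials. For $c\in\Sigma$, let $\langle\,\cdot\,\rangle_c$ be the coefficient of $\sx_c$, respectively $\sy_c$. Then
\begin{equation}\label{eq:supp}
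\begin{aligned}
\langle\sx_\mu\sx_\nu\rangle_c\neq0&\ \Longrightarrow\ \mu\in\Sigma,\ \mu<\nu,\ \mu+\nu=c,\\
\langle\sy_\mu\sy_\nu\rangle_c\neq0&\ \Longrightarrow\ \mu\in\Sigma,\ \mu<\nu,\ \mu+\nu+\delta=c,
\end{aligned}
\end{equation}
and the converses hold when $\nu$ has non--zero finite part. For $a\in\Sigma$ set
\[
\partial\sy_a=\sum_{\mu,\nu}\langle\sx_\mu\sx_\nu\rangle_a\,\sy_\mu\otimes\sy_\nu,\qquad
\partial\sx_a=\sum_{\mu,\nu}\langle\sy_\mu\sy_\nu\rangle_a\,\sx_\mu\otimes\sx_\nu .
\]

\begin{lem}
Let $a_1\geq\dots\geq a_m$ and $c\geq d$ lie in $\Sigma$, and let $\sz$ be $\sx$ or $\sy$. Then $\sz_c\otimes\sz_d$ has coefficient zero in
\[
\Xi_\sz(a_1,\dots,a_m)=\sum_{l=1}^m\square\sz_{a_1}\cdots\square\sz_{a_{l-1}}\cdot\partial\sz_{a_l}\cdot\square\sz_{a_{l+1}}\cdots\square\sz_{a_m}.
\]
\end{lem}

\begin{proof}
For $\mu\notin\Sigma$, lift $\sx_\mu$ to $F_\mu$ in $Y^0_+$ or $Y^+_+$. The decreasing monomials $X$ in all the $F_\mu$ form a basis of $Y$ adapted to the filtration. We write $[\,\cdot:X]$ for coefficients in this basis, and $\RR=\sum_XX\otimes X^*$. Let $\pi=\varepsilon\otimes1$ be the projection of $Y=Y^\leq\otimes Y^+$ onto $Y^+$. We record three facts.
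\begin{enumerate}[label=(\roman*)]
\item By \ref{R5}, $F_\mu^*$ has degree $\leq-\deg F_\mu-1$ and symbol $-\hbar\sy_\mu$. If $X$ has at least two factors, then $X^*$ has degree $\leq-\deg X-2$.
\item By \ref{R2}, $\pi(X^*)=0$ unless $X\in Y^-$. By \ref{R2} and \eqref{eq:fact}, if $X=\prod F_a^{n_a}\in Y^-$ then $X^*=\prod E_a^{n_a}/n_a!$.
\item In each degree there are finitely many $X^*$ with $X\in Y^-$, and their symbols are linearly independent. The same holds for tensor products of two of them. Indeed, these symbols are non--zero multiples of PBW monomials in the $\sy_a$, and finitely many $\sy_a$ remain independent in $\g[t]/t^N$ for $s=1$ and $N$ large.
\end{enumerate}
On symbols, $\pi$ deletes the decreasing monomials which involve some $\sy_\mu$ with $\mu\notin\Sigma$.

The second identity in \ref{R1} reads
\begin{equation}\label{eq:cop}
\Delta^{\mathrm{op}}(Z^*)=\sum_{X,X'}[XX':Z]\,X^*\otimes X'^*.
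\end{equation}
Take $Z=F_a$, of degree $k$. Only pairs with $\deg X+\deg X'\geq k$ contribute. By (i), $\Delta^{\mathrm{op}}E_a-\square E_a$ has degree $\leq-k-2$ and symbol $\hbar^2\partial\sy_a$. Hence
\[
G=\Delta^{\mathrm{op}}(E_{a_1}\cdots E_{a_m})-\square E_{a_1}\cdots\square E_{a_m}
\]
has degree at most $\sum_l\deg E_{a_l}-1$, with symbol $(-\hbar)^{m+1}\Xi_\sy$. By \eqref{eq:cop} and (ii), $(\pi\otimes\pi)G$ is a series in the $X^*\otimes X'^*$, for $X,X'\in Y^-$, with scalar coefficients. Since $F_cF_d$ is itself a basis monomial, the two terms of $G$ contribute equally to the coefficient of $E_c\otimes E_d$, which is thus zero. Fact (iii) gives the claim for $\sy$.

The first identity in \ref{R1} gives
\[
\pi(X^*X'^*)=\sum_{Z\in Y^-}[\Delta Z:X\otimes X']\,Z^*.
\]
The element $\Delta F_a-\square F_a$ has degree $\leq k-1$. Taking $X,X'\neq1$ with $\deg X+\deg X'=k-1$, we see from (i) and (iii) that its symbol is $-\hbar\,\partial\sx_a$. So $\Delta(F_{a_1}\cdots F_{a_m})-\square F_{a_1}\cdots\square F_{a_m}$ has symbol $-\hbar\,\Xi_\sx$. Taking $X=F_c$ and $X'=F_d$, we see from (ii) that $F_c\otimes F_d$ has coefficient zero in this difference. This gives the claim for $\sx$.
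\end{proof}

\subsection{Four roots}\label{ssec:four}
\begin{lem}
Let $<$ be normal and let $\zeta=\alpha+r\delta$, with $\alpha\in\Phi_+$ and $r\in\Z$. Suppose that $b$, $d$, $a=d+\zeta$ and $c=b+\zeta+\delta$ lie in $\Sigma$. If $r\geq0$, suppose also that $\zeta<b$ and $\zeta<d$. Then $a<b$ or $c<d$.
\end{lem}

\begin{proof}
Assume $a\geq b$ and $c\geq d$. We compute the coefficient of $\sy_c\otimes\sy_d$ in $\Xi_\sy(a,b)$ using \eqref{eq:supp}. A term $\sy_\mu\otimes\sy_\nu\sy_b$ coming from $\partial\sy_a$ can contribute only if $\nu<b$, and then normality gives $a<\nu<b$. A term $\sy_a\sy_\mu\otimes\sy_\nu$ coming from $\partial\sy_b$ can contribute only if $\nu=d$ and $a<\mu$, and then $a<\mu<b$. Both are impossible. The remaining candidates are
\[
\sy_\zeta\sy_b\otimes\sy_d\qquad\text{and}\qquad\sy_c\otimes\sy_a\sy_{-\zeta-\delta}.
\]
The first is present exactly when $r\geq0$, and the second exactly when $r<0$. Whichever is present contributes a non--zero amount, contrary to Lemma~\ref{ssec:first}.
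\end{proof}

Taking $r=-1$ and $d=b+\delta$, we find that
\begin{equation}\label{eq:inter}
\alpha+\beta+k\delta<\beta+(k+1)\delta\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi_+,\ k\geq0 .
\end{equation}

\subsection{Three rules}\label{ssec:rules}
Now let $<$ be normal and locally finite. Then $\Sigma$ is an increasing sequence, which we view as running in time. We call $\alpha+k\delta$ an \emph{occurrence} of $\alpha$. At a given moment, $n_\alpha$ denotes the number of past occurrences of $\alpha$, so the next one is $\alpha+n_\alpha\delta$. A \emph{chain} is a triple $(\alpha,\beta,\gamma)$ of positive roots such that $\alpha+\beta$, $\beta+\gamma$ and $\alpha+\beta+\gamma$ are roots and $\alpha+\gamma$ is not.

\begin{prop}
Let $\alpha,\beta,\alpha+\beta\in\Phi_+$. Let $b$ be an occurrence of $\beta$, and $g$ the next occurrence of $\alpha+\beta$.
\begin{enumerate}[label=\upshape(\Alph*)]
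\item At all times $\epsilon(\alpha,\beta):=n_\alpha+n_\beta-n_{\alpha+\beta}\in\{0,1\}$. In other words, occurrences of $\alpha$ or $\beta$ alternate with occurrences of $\alpha+\beta$.
\item If $\gamma,\alpha+\gamma\in\Phi_+$, then within $[b,g]$ no occurrence of $\alpha+\gamma$ precedes an occurrence of $\gamma$. In particular, $\gamma$ occurs at most once in $[b,g]$.
\item If $(\alpha,\beta,\gamma)$ is a chain, then $\gamma$ does not occur strictly between $b$ and $g$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) Normality applied to the next occurrences of $\alpha$ and $\beta$ gives $\epsilon\geq0$. Applied to the most recent ones, it gives $\epsilon\leq1$ if $n_\alpha,n_\beta>0$. If one of these numbers is zero, use \eqref{eq:inter}.

Put $\zeta=\alpha+(n_\alpha-1)\delta$, with $n_\alpha$ read at $b$. Either $\zeta<b$, or $\zeta$ has mode $-1$. By (A), $g=b+\zeta+\delta$, the last occurrence of $\alpha+\beta$ before $b$ (if any) is $b+\zeta$, and neither $\alpha$ nor $\beta$ occurs in $(b,g]$.

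(B) Suppose $b\leq a<d\leq g$, where $d$ is an occurrence of $\gamma$ and $a$ is the last occurrence of $\alpha+\gamma$ before $d$. The number $n_\alpha$ is the same at $d$ as at $b$, so $a=d+\zeta$. This contradicts Lemma~\ref{ssec:four} with $c=g$. The second assertion follows by (A).

(C) Suppose $b<b'<g$, with $b'$ an occurrence of $\gamma$. The next occurrence of $\beta+\gamma$ after $b'$ is $d=b+b'+\delta$. The next occurrence of $\alpha$ is $\zeta+\delta>g$. Rule (B) for the interval $[b',d]$ forces $d<\zeta+\delta$. By normality,
\[
c:=d+\zeta+\delta>d\qquad\text{and}\qquad a:=b'+g=c-\delta>b'.
\]
Consider a term of $\Xi_\sy(a,b',b)$ contributing to $\sy_c\otimes\sy_d$. One of the three letters is replaced by some $\sy_\mu\otimes\sy_\nu$, with $\mu\in\Sigma$. Let $J$ be the set of other letters which go to the first tensor factor.
\begin{itemize}
\item If $a\in J$ or $J=\{b\}$, the finite part of $\mu$ is not a positive root, which is impossible.
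\item If $J=\emptyset$, then $\mu=c$. This is impossible, as the mode of $c$ exceeds those of $a$, $b'$ and $b$.
\item If $J=\{b'\}$, then $\mu=g$. The term cannot come from $\partial\sy_a$, since then $\nu=b'<\mu$. So it is $\sy_{b'}\sy_g\otimes\sy_a\sy_{-\zeta-\delta}$. It is present exactly when $\zeta\notin\Sigma$, and its contribution is then non--zero.
\item If $J=\{b',b\}$, the term is $\sy_\zeta\sy_{b'}\sy_b\otimes\sy_d$, present exactly when $\zeta\in\Sigma$. Since $\alpha+\gamma$ is not a root, $\sy_\zeta\sy_{b'}\sy_b$ equals the decreasing monomial $\sy_{b'}\sy_b\sy_\zeta$ plus a non--zero multiple of $\sy_{b'}\sy_g$. So its contribution is non--zero.
\end{itemize}
Exactly one term contributes, contrary to Lemma~\ref{ssec:first}.
\end{proof}

\subsection{Types $\mathsf B_3$ and $\mathsf G_2$}\label{ssec:BG}
If condition (c) of the theorem fails, the Dynkin diagram has a subdiagram of type $\mathsf B_3$, $\mathsf G_2$ or $\mathsf E_6$. We show that (A)--(C) are contradictory in each of these.

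In $\mathsf B_3$, with short positive roots $\varepsilon_1,\varepsilon_2,\varepsilon_3$, both $(\varepsilon_1-\varepsilon_3,\varepsilon_3,\varepsilon_2)$ and $(\varepsilon_2-\varepsilon_3,\varepsilon_3,\varepsilon_1)$ are chains. By (C), after an occurrence of $\varepsilon_3$ each of $\varepsilon_1,\varepsilon_2$ must occur before the other.

In $\mathsf G_2$, let $\alpha$ be the long and $\beta$ the short simple root. By (A), after an occurrence of $\beta$ the root $\alpha+2\beta$ occurs before $\alpha+\beta$. This violates (C) for the chain $(\alpha,\beta,\alpha+2\beta)$.

\subsection{Type $\mathsf E_6$}\label{ssec:E}
We first derive one more rule.
\begin{enumerate}[label=(D)]
\item If $(\alpha,\beta,\gamma)$ is a chain in $\mathsf E_6$, then after an occurrence $b$ of $\beta$, both $\alpha+\beta$ and $\beta+\gamma$ occur before $\alpha+\beta+\gamma$ does.
\end{enumerate}
Let $g$ and $g'$ be the next occurrences of $\alpha+\beta$ and $\beta+\gamma$. By symmetry assume $g<g'$. Rule (B) for $[b,g']$ shows that $\alpha+\beta+\gamma$ does not occur in $[b,g]$. By (A), the number
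\[
n_\alpha+n_\beta+n_\gamma-n_{\alpha+\beta+\gamma}=\epsilon(\alpha,\beta)+\epsilon(\alpha+\beta,\gamma)=\epsilon(\beta,\gamma)+\epsilon(\alpha,\beta+\gamma)
\]
equals $1$ both just before $g$ and just before $g'$. None of $\alpha,\beta,\gamma$ occurs in between, by (A) and (C). Hence their sum does not either, and (D) follows.

Use Bourbaki's numbering, and let $\theta$ be the highest root of $\mathsf E_6$. Put $(\eta_1,\eta_2,\eta_3)=(0,\alpha_3,\alpha_1+\alpha_3)$ and $(\eta'_1,\eta'_2,\eta'_3)=(0,\alpha_5,\alpha_5+\alpha_6)$. For $1\leq p,q\leq3$ define positive roots
\[
u_{pq}=\alpha_4+\eta_p+\eta'_q,\qquad v_{pq}=u_{pq}+\alpha_2,\qquad w_{pq}=\theta-v_{pq}.
\]
Call two pairs $pq$ \emph{skew} if they differ in both entries. For pairwise skew $P,Q,R$ we have $u_P+u_Q+u_R=\theta-2\alpha_2$, and so $u_P+v_Q=w_R$. Moreover $\theta-u_P$ is not a root, because $(\theta,u_P)=0$. Thus $(\alpha_2,u_P,w_P)$ and $(v_Q,u_P,v_R)$ are chains with sum $\theta$.

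The occurrences of $\theta$ cut time into \emph{rounds}, which have the following properties.
\begin{enumerate}[label=(\roman*)]
\item By (D), an occurrence of $u_P$ is followed in its round by $v_P$, and by $w_Q$ for every $Q$ skew to $P$.
\item By (A), no round contains both $v_Q$ and $w_Q$. So by (i), no round contains both $u_P$ and $u_Q$ if $P$ and $Q$ are skew.
\item For $p=2,3$, the root $w_{p3}$ occurs at most once between an occurrence of $u_{1q}$ and the next occurrence of $u_{pq}$. This is (B), since $w_{p3}+\eta_p=w_{13}$.
\end{enumerate}
Let $a$ be an occurrence of $u_{11}$, and let $b$ and $c$ be the next occurrences of $u_{12}$ and $u_{21}$. By (ii) and the diagram symmetry, we may assume that $b$ lies in an earlier round than $c$. By (i), each of $a$ and $b$ is followed in its round by $w_{23}$. So (iii), applied to $[a,c]$, shows that $a$ and $b$ lie in the same round.

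Let $d$ be the first occurrence of $u_{32}$ after $b$. By (ii), its round is later than that of $a$ and different from that of $c$. If $d<c$, the round of $d$ supplies a second $w_{23}$ in $[a,c]$. If $c<d$, the rounds of $b$ and $c$ each supply a $w_{33}$ in $[b,d]$. Both contradict (iii). This proves (a)$\Rightarrow$(c).

\subsection{Conormal orders}
Let $<$ be conormal and locally finite. We show that (A)--(C) hold with time reversed and $n_\alpha$ replaced by $-n_\alpha$, at all moments when every root has already occurred. The arguments of \S\S\ref{ssec:BG}--\ref{ssec:E}, run backwards from a sufficiently late occurrence, then prove (b)$\Rightarrow$(c).

Conormality applied to the next and to the most recent occurrences gives $n_{\alpha+\beta}-n_\alpha-n_\beta\in\{0,1\}$, which is the reversed (A). Let $b$ be an occurrence of $\beta$, and let $\zeta>b$ be the next occurrence of $\alpha$. The occurrences of $\alpha+\beta$ just before and just after $b$ are then $g=b+\zeta$ and $g+\delta$.

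A violation of the reversed (B) has the form $g\leq d<a\leq b$ with $a=d+\zeta+\delta$. Consider the coefficient of $\sx_d\otimes\sx_g$ in $\Xi_\sx(b,a)$. A term $\sx_\mu\sx_a\otimes\sx_\nu$ would need $\mu=d-a\notin\Sigma$. Terms $\sx_\mu\otimes\sx_\nu\sx_a$ and $\sx_b\sx_\mu\otimes\sx_\nu$ would need $b<\nu<a$ and $b<\mu<a$ respectively. Only $\sx_d\otimes\sx_b\sx_\zeta$ remains. Its contribution is non--zero, contrary to Lemma~\ref{ssec:first}.

A violation of the reversed (C) is an occurrence $b'$ of $\gamma$ with $g<b'<b$. The last occurrence of $\beta+\gamma$ before $b'$ is $d=b+b'$, and the reversed (B) for $[d,b']$ gives $\zeta-\delta<d$. By conormality, $c:=d+\zeta<d$ and $a:=g+b'+\delta<b'$. Consider the coefficient of $\sx_d\otimes\sx_c$ in $\Xi_\sx(b,b',a)$, with $J$ as before. Since $\mu\in\Sigma$, the set $J$ is $\emptyset$, $\{b\}$ or $\{b'\}$, and $\mu$ is $d$, $b'$ or $b$ respectively. Comparing modes shows that the term must come from $\partial\sx_a$. For $J=\{b\}$ we get $\nu=g<\mu$, and for $J=\{b'\}$ the finite part of $\nu$ is $\alpha+\gamma$. Both are impossible. Only $\sx_d\otimes\sx_b\sx_{b'}\sx_\zeta$ remains. Its second factor is $\sx_\zeta\sx_b\sx_{b'}$ plus a non--zero multiple of $\sx_g\sx_{b'}$. So its contribution is non--zero, again a contradiction. \qed

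\section{Existence of factorizations}\label{sec:exist}

\subsection{Translations}\label{ssec:trans}
Fix $i\in\mathbf I$ and write $\lambda=\lambda_i$. Define $\kappa_i$ by
\[
x^-_{i,r}\mapsto x^-_{i,r+1}-sx^-_{i,r},\qquad x^+_{i,r}\mapsto-\sum_{n\geq0}x^+_{i,r+n}s^{-n-1},
\]
fixing the other generators. The relations of \S\ref{ssec:Y} are stable under shifts of the modes of the $x^\pm$, and in $[x^+_{i,r},x^-_{i,m}]$ the two series cancel. So $\kappa_i$ is an automorphism of $\bigoplus_\gamma Y_\gamma\ls$. It acts on $Y_\gamma$ as $(-s)^{-\gamma(\lambda)}(1+O(s^{-1}))$. Apart from this power of $-s$, it is conjugation by the $S$--series of \cite{Z1}.

Restricting $\kappa_i$ to $Y^-$ and setting $s=0$ gives an endomorphism $\sigma_i$ of $Y^-$. It acts on symbols by $f_\alpha t^k\mapsto f_\alpha t^{k+\alpha(\lambda)}$. Put $\st_i=\sigma_i\otimes\kappa_i$, acting on each weight component, and define $K_i\in(Y^-\otimes Y^+)\ps$ by
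\begin{equation}\label{eq:K}
\RR^-=\st_i(\RR^-)\,K_i .
\end{equation}
The next lemma is a variant of Zhang's intertwining relations \cite{Z1}.

\begin{lem}
For all $j\in\mathbf I$, we have $[\st_i(\square f_j),K_i]=-\delta_{ij}K_i\,[\sr(\lambda),\square f_i]$.
\end{lem}

\begin{proof}
Let $\Gamma_j=\RR^-(\square f_j)(\RR^-)^{-1}$. By \ref{R4}, $\st_i$ fixes $\Gamma_j$ for $j\neq i$, and it acts as $-\DD_\lambda-s$ on both $\Gamma_i$ and $\square f_i$. Using \ref{R3}, we get
\[
\st_i(\Gamma_j)=\RR^-\bigl(\st_i(\square f_j)-\delta_{ij}[\sr(\lambda),\square f_i]\bigr)(\RR^-)^{-1}.
\]
The left side also equals $\st_i(\RR^-)\,\st_i(\square f_j)\,\st_i(\RR^-)^{-1}$.
\end{proof}

\subsection{Polarized nodes}\label{ssec:pol}
Let $\Phi_m=\{\alpha\in\Phi_+:\alpha(\lambda)=m\}$, and let $\fl$ be the centralizer of $\lambda$ in $\g$. For $\Psi\subset\Phi_+$, let $\fu_\Psi$ be the span of the $f_\alpha$ with $\alpha\in\Psi$. Put $\fu_2=\fu_{\Phi_2}$ and $\fu=\fu_{\Phi_1}\oplus\fu_2$. The brackets $[e_\alpha,f_\beta]$ with $\alpha,\beta\in\Phi_2$ span an ideal $\fm$ of $\fl$.

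We call $i$ \emph{polarized} if $\Phi_m=\emptyset$ for $m>2$ and there is a partition $\Phi_1=L\sqcup L'$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} no sum of two elements of $L$, or of two elements of $L'$, is a root;
\item\label{P2} $\fu_L$ and $\fu_{L'}$ are stable under $\fm$;
\item\label{P3} if $\alpha\in\Phi_0$, $\beta\in L'$ and $\alpha+\beta$ is a root, then $\alpha+\beta\in L'$.
\end{enumerate}
A minuscule node is polarized, with $L'=\emptyset$. Every other node of $\mathsf C_n$ or $\mathsf D_n$ has $\lambda=\varepsilon_1+\dots+\varepsilon_k$ and $\fm\subset\h+\mathfrak{gl}_k$. It is polarized by
\[
L=\{\varepsilon_p-\varepsilon_q:p\leq k<q\},\qquad L'=\{\varepsilon_p+\varepsilon_q:p\leq k<q\}.
\]
So in types $\mathsf A$, $\mathsf C$ and $\mathsf D$ all nodes are polarized.

Every simple type has at least one polarized node. Indeed, outside type $\mathsf A$ the highest root $\theta$ has odd height and $\theta^\vee$ is a fundamental coweight. For $\lambda=\theta^\vee$ we have $\Phi_2=\{\theta\}$ and $\fm\subset\h$, and we let $L$ consist of the roots in $\Phi_1$ of height less than half that of $\theta$.

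For a polarized node and $z\in\fu_2$, set
\[
F(z)=-\tfrac12[\T(\lambda),z]+\tfrac\hbar2\sum_{\alpha\in L}f_\alpha[e_\alpha,z]\in Y^-.
\]
This element has symbol $zt$.

\begin{prop}
If $i$ is polarized, there are $E_\alpha,E_{\alpha+\delta}\in s^{-1}Y^+_\alpha\ps$ such that
\[
K_i=\exp\Bigl(\sum_{\alpha\in\Phi_2}F(f_\alpha)\otimes E_{\alpha+\delta}+\sum_{\alpha\in L'}f_\alpha\otimes E_\alpha\Bigr)\exp\Bigl(\sum_{\alpha\in L\cup\Phi_2}f_\alpha\otimes E_\alpha\Bigr),
\]
and the summands inside each exponential commute.
\end{prop}

The proof occupies \S\S\ref{ssec:crit}--\ref{ssec:coalg}. It does not use \ref{P3}, so it also applies with $L$ and $L'$ interchanged.

\subsection{A membership criterion}\label{ssec:crit}
\begin{lem}
Let $C\subset Y^-$ be a weight--graded subalgebra with $\gr C=U(\fc)$ and $\Delta C\subset C\otimes Y$. Let $y\in Y^-_{-\gamma}$ satisfy $\Delta y-y\otimes1\in C\otimes Y$. Suppose that $\gamma$ is not a root, or that $f_\gamma t^r\in\fc$ for all $r\leq\deg y$. Then $y\in C$.
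\end{lem}

\begin{proof}
Otherwise, subtract an element of $C$ to make $\deg y$ minimal. The symbol $\bar y$ then lies outside $U(\fc)$, while $\Delta\bar y-\bar y\otimes1\in U(\fc)\otimes U(\g[t])$. Identify the coalgebras $U(\g[t])$ and $S(\g[t])$ by symmetrization. All partial derivatives of $\bar y$ lie in $S(\fc)$, so $\bar y$ is an element of $S(\fc)$ plus a linear term. By the hypothesis on $\gamma$, the linear term lies in $\fc$. This is a contradiction.
\end{proof}

\subsection{A coideal subalgebra}\label{ssec:B}
Put
\[
\fa=\fu_L\oplus\fu_2,\qquad\fa'=\fu_{L'}\oplus F(\fu_2),\qquad\fq=\fm\oplus\fu_{L'},\qquad A=U(\fa).
\]
Then $\fa$ is an abelian ideal of $\fu$, and $\fq$ is a Lie subalgebra with $\fq\cap\fa=0$. Since $\T(\lambda)$ commutes with $\fl$, \ref{P2} shows that $F$ is $\fm$--equivariant.

Write $\bar\Delta=\Delta-\square$. For $z\in\fu_2$ we have $\bar\Delta[\T(\lambda),z]=-\hbar\sum_\alpha\alpha(\lambda)f_\alpha\otimes[e_\alpha,z]$. The tensor $\sum_{\alpha\in\Phi_1}f_\alpha\otimes[e_\alpha,z]$ is antisymmetric, by invariance of the form. By \ref{P1}, its terms with $\alpha\in L$ lie in $\fu_L\otimes\fu_{L'}$ and the others lie in $\fu_{L'}\otimes\fu_L$. Therefore
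\begin{equation}\label{eq:omega}
\omega_z:=\bar\Delta F(z)=\hbar\sum_{\alpha\in L\cup\Phi_2}f_\alpha\otimes[e_\alpha,z]\ \in\ \fa\otimes\fq .
\end{equation}

\begin{lem}
Let $B$ be the subalgebra generated by $\fa$ and $\fa'$.
\begin{enumerate}[font=\upshape]
\item We have $[\fa',\fa']=0$ and $[\fa',\fa]\subset A_+$. Multiplication identifies $B$ with $A'\otimes A$, where $A'=S(\fa')$.
\item $B$ is stable under $\ad\fl$ and $\ad x^-_{i,1}$, and $\Delta B\subset B\otimes BU(\fm)$.
\item $K_i\in(B\otimes Y^+)\ps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in Y^-_{-\gamma}$ with $\gamma(\lambda)\geq3$. If $\bar\Delta y\in A\otimes Y$, then $y\in A_+$ by Lemma~\ref{ssec:crit}. If even $\bar\Delta y\in A\otimes U(\fq)_+$, then $\bar\Delta y=0$ because $A\cap U(\fq)_+=0$. In that case $y=0$, by the same lemma for $C=\C$.

For $x\in\fu$ we have $\bar\Delta[F(z),x]=[\omega_z,\square x]$. This lies in $\fa\otimes\g$, and in $\fa\otimes\fq$ if $x\in\fu_{L'}$. So $[F(z),\fu]\subset A_+$ and $[F(z),\fu_{L'}]=0$. Next,
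\[
\bar\Delta[F(z),F(z')]=[\square F(z),\omega_{z'}]-[\square F(z'),\omega_z]+[\omega_z,\omega_{z'}].
\]
The element $[1\otimes F(z),\omega_{z'}]=\hbar\sum_{\alpha\in\Phi_2}f_\alpha\otimes F([z,[e_\alpha,z']])$ is symmetric in $z$ and $z'$, so these terms cancel. What remains lies in $A\otimes U(\fq)_+$, whence $[F(z),F(z')]=0$. Thus $B=A'A$. The PBW theorem gives $B\cong A'\otimes A$ and $\gr B=U(\fu\oplus\fu_2t)$.

(2) $B$ is generated by $\fu$ and $[\T(\lambda),\fu_2]$, both of which are $\fl$--stable. The assertion on $\Delta B$ follows from \eqref{eq:omega}. We have $\bar\Delta x^-_{i,1}=-[\sr(\lambda),\square f_i]\in\fu\otimes\g$. For a root vector $x\in\fu$, the element $y=[x^-_{i,1},x]$ therefore satisfies $\bar\Delta y\in B\otimes Y$. It has degree $\leq1$ and weight $-\gamma$ with $\gamma(\lambda)\geq2$, so $y\in B$ by Lemma~\ref{ssec:crit}. It follows that $\bar\Delta[x^-_{i,1},F(z)]\in B\otimes Y$, and the same lemma gives $[x^-_{i,1},F(z)]\in B$.

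(3) We treat the components $K_{i,\gamma}$ by induction on the height of $\gamma\neq0$. Let $\phi$ be a linear form on $Y^-$ which vanishes on $B$ and on all weight spaces other than $Y^-_{-\gamma}$. Apply $\phi\otimes1$ to Lemma~\ref{ssec:trans}. By (2) and the induction hypothesis, all terms vanish except the commutator of $\kappa_i(f_j)$ with $k=(\phi\otimes1)K_{i,\gamma}$. So the coefficients of $\kappa_i^{-1}(k)$ have weight $\gamma$ and commute with every $f_j$. But $(\gamma,\alpha_j)>0$ for some $j$, and $\ad\g$ is locally finite. Hence $k=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{ssec:pol}}\label{ssec:coalg}
Let $W$ be the span of the $\sigma_i(x^-_{j,r})$, and set
\[
I=Y^\geq_+Y+WY,\qquad M=Y/I .
\]
In the right module $Y/Y^\geq_+Y\cong Y^-$ we have $WY^+_+=0$ by \eqref{eq:Y1}, and $WY^0\subset W$ by \eqref{eq:Y2}. Therefore $M=Y^-/\sigma_i(Y^-_+)Y^-$. The PBW theorem gives $Y^-\cong\sigma_i(Y^-)\otimes B$, so $B\to M$ is bijective.

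The right ideal $I$ is also a coideal. Indeed, $M$ has weights in $-\mathsf Q_+$ and $M_0=\C$. By weights and the counit axiom, each of the generators $x^+_{j,r}$, $\xi_{j,r}$, $\sigma_i(x^-_{j,r})$ of $I$ has zero coproduct in $M\otimes M$.

By \ref{R2} and \eqref{eq:K}, $\RR$ and $K_i$ have the same image in $(M\otimes Y)\ps$. So \ref{R1} gives
\begin{equation}\label{eq:mult}
(\Delta_M\otimes1)K_i=(K_i)_{13}(K_i)_{23}.
\end{equation}

Give $A$ and $A'$ the coproducts for which $\fa$ and $\fa'$ are primitive. Let $p'=1\otimes\varepsilon$ and $p=\varepsilon\otimes1$ be the projections of $M=B=A'\otimes A$ onto $A'$ and $A$. We claim that both are coalgebra maps and that $(p'\otimes p)\Delta_M$ is the identity.

By Lemma~\ref{ssec:B}(1), $p'$ is an algebra map on $B$. By \eqref{eq:omega}, $(p'\otimes1)\Delta$ sends $x'\in\fa'$ to $\square x'$ and $x\in\fa$ to $1\otimes x$. This proves the claims involving $p'$.

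The kernel $N=\fa'B$ of $p$ is a right ideal of $B$ stable under $\ad\fm$. As $\fm\subset\fl\subset I$, it is a right $BU(\fm)$--submodule of $M$. By \eqref{eq:omega}, $\Delta_M(\fa')\subset N\otimes M+M\otimes N$. So $N$ is a coideal, by Lemma~\ref{ssec:B}(2). Since $A$ is a subcoalgebra, the claim follows.

Now \eqref{eq:mult} and Lemma~\ref{ssec:B}(3) give $K_i=K'K''$, where $K'=(p'\otimes1)K_i$ and $K''=(p\otimes1)K_i$. Moreover $(\Delta_{A'}\otimes1)K'=K'_{13}K'_{23}$, and these two factors commute because $A'$ is cocommutative. Hence $\log K'$ is primitive in its first tensor factor, so it lies in $\fa'\otimes Y^+\ps$, and its coefficients in $Y^+\ps$ commute with each other. The same argument applies to $K''$ and $\fa$. \qed

\subsection{Iteration}\label{ssec:iter}
As in Damiani's choice of order \cite{Da}, we concatenate translations by fundamental coweights. Let $i_1,i_2,\dots$ be polarized nodes. Put $\st_{(n)}=\st_{i_1}\cdots\st_{i_n}$ and $\nu_n=\lambda_{i_1}+\dots+\lambda_{i_n}$. From \eqref{eq:K},
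\begin{equation}\label{eq:iter}
\RR^-=\st_{(n)}(\RR^-)\cdot\st_{(n-1)}(K_{i_n})\cdots\st_{(1)}(K_{i_2})\,K_{i_1},
\end{equation}
and $\st_{(n)}(\RR^-_\gamma)=O(s^{-\gamma(\nu_n)})$.

By Proposition~\ref{ssec:pol}, $K_i$ is a product of exponentials of simple tensors. From right to left, list them in the order
\begin{equation}\label{eq:block}
L,\quad\Phi_2,\quad L',\quad\Phi_2+\delta,
\end{equation}
each group by increasing height. The block $\st_{(n-1)}(K_{i_n})$ then supplies one factor $\exp(F_a\otimes E_a)$ for each $a=\alpha+k\delta$ with $\alpha(\nu_{n-1})\leq k<\alpha(\nu_n)$, and $F_a$ has symbol $f_\alpha t^k$.

Let $\gamma=\alpha+\beta$ be positive roots. Up to exchanging $\alpha$ and $\beta$, \ref{P1} and \ref{P3} show that their occurrences in \eqref{eq:block} form one of the words
\[
\emptyset,\qquad\beta\gamma,\qquad\beta\gamma\beta\gamma,\qquad\alpha\gamma\beta\gamma .
\]
So in any concatenation of blocks, $\gamma+(k+l)\delta$ is preceded by exactly $k+l+1$ occurrences of $\alpha$ or $\beta$. It is therefore preceded by exactly one of $\alpha+k\delta$ and $\beta+l\delta$, as normality requires.

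Assume (c), and let every node appear infinitely often in the sequence. Then $\st_{(n)}(\RR^-)\to1$, and \eqref{eq:iter} together with \S\ref{ssec:exp} gives (a).

For (b), apply Proposition~\ref{ssec:pol} with $L$ and $L'$ interchanged. List the factors in the order $\Phi_2$, $L'$, $\Phi_2+\delta$, $L$, each group by decreasing height. This reverses the four words. Now it is $\gamma+(k+l+1)\delta$ which is preceded by exactly $k+l+1$ occurrences of $\alpha$ or $\beta$, so the order is conormal.

For part (3), choose one polarized node $i$ and take $i_n=i$ for all $n$. Then $\st_{(n)}(\RR^-)$ tends to $\sum_{\gamma(\lambda_i)=0}\RR^-_\gamma$. By \ref{R3}, this is the image in $Y\otimes Y$ of the element $\RR^-$ for $[\fl,\fl]$. By induction on the rank, the latter factorizes along a normal order on $\Phi_0+\Z_{\geq0}\delta$. Place these indices after all the others. The count above covers every sum $\gamma\notin\Phi_0$, so the resulting order on $\Sigma$ is normal. This completes the proof of Theorem~\ref{ssec:main}. \qed

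\section{Conclusions}\label{sec:concl}

\subsection{Explicit formulae}
Let $i$ be minuscule. Reduce \ref{R3} for $h=\lambda_i$ modulo $I\otimes Y$, and note that $[\T(\lambda_i),f_\alpha]=-\sigma_i(f_\alpha)\in I$ for $\alpha\in\Phi_1$. This gives $(s-\ad\T(\lambda_i))E_\alpha=\hbar e_\alpha$, so that
\[
K_i=\exp\Bigl(\hbar\sum_{\alpha(\lambda_i)=1}f_\alpha\otimes\bigl(s-\ad\T(\lambda_i)\bigr)^{-1}e_\alpha\Bigr).
\]
For $\mathfrak{sl}_2$, the limit of \eqref{eq:iter} is the formula of \cite[Lemma~5.1]{KT}. If $\g$ has no factor of type $\mathsf E_8$, $\mathsf F_4$ or $\mathsf G_2$, the induction for part (3) can be run with minuscule nodes only. It then gives a closed formula for $\RR^-(s)$.

\subsection{What remains of the Khoroshkin--Tolstoy conjecture}
By \cite[Thm.~9.6]{W} and \cite[\S4.1]{AGW}, the conjectured formula in the Yangian double for a given normal order implies an exponential factorization of $\RR^-(s)$ along that order. The formula therefore fails for every normal order violating \eqref{eq:inter}. In types $\mathsf B_n$ ($n\geq3$), $\mathsf E$, $\mathsf F$ and $\mathsf G$, it also fails for every locally finite normal order.

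On the other hand, part (3) of the theorem shows that $\RR^-(s)$ has the predicted shape for at least one normal order in every type. We do not claim that our root vectors are the iterated commutators proposed in \cite{KT}. Nor have we determined, for a given $\g$, all the orders along which a factorization exists.

\end{document}
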